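\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Gaussian volume products without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Blaschke-Santal\'o type inequalities for the dualities induced by the costs $\ip xy-t$. For dual polarity, Artstein-Avidan, Sadovsky and Wyczesany proved that a hyperboloid maximizes the standard Gaussian volume product among essentially symmetric sets. We remove the symmetry assumption, extend the inequality to Gaussian measures of arbitrary covariance and to other log-concave measures with ellipsoidal level sets, and find all cases of equality. For classical polarity we show that the Euclidean unit ball maximizes the Gaussian volume product among all measurable subsets of $\R^n$ exactly when the variance is at most $2/(n+1)$. This closes, in every dimension, a gap left open by Artstein-Avidan, Fradelizi and Wyczesany.
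\end{abstract}

\maketitle

\section{Definitions and results}

A duality exchanges large sets with small ones, and an inequality of Blaschke-Santal\'o type makes this quantitative by bounding the product of the measures of a set and of its dual. Such inequalities usually require the set to be symmetric, or at least centered. For a finite measure the product is bounded without any assumption, and one may ask for its maximum over all sets. We consider this question for the following cost dualities, in the sense of \cite{ASW}.

\begin{definition}
For $t\in\R$ and $K\subseteq\R^n$ let
\[ T_tK=\{y\in\R^n:\ \ip xy\ge t\ \ \forall x\in K\}. \]
\end{definition}

Up to scaling there are three such transforms. The map $T=T_1$ is the \emph{dual polarity} of \cite{ASW} (see also \cite{Sch}), the set $T_0K$ is the dual cone of $K$, and $T_{-1}K=-K^\circ$ is the reflection of the classical polar. For $t\ge0$ and $e\in S^{n-1}$ put
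\[ H_t(e)=\big\{x+ze:\ x\in e^\perp,\ z\ge\sqrt{t+|x|^2}\,\big\}. \]
By the Cauchy-Schwarz inequality, $H_t(e)\subseteq T_tH_t(e)$. We assume throughout that $n\ge2$.

Artstein-Avidan, Sadovsky and Wyczesany \cite[Theorem 1.7]{ASW} showed that the standard Gaussian measure $\gamma_n$ satisfies
\begin{equation}\label{eq:ASW}
\gamma_n(K)\gamma_n(TK)\le\gamma_n(H_1(e))^2
\end{equation}
whenever $K$ is \emph{essentially symmetric}, that is, invariant under the reflection in some line through the origin. They suggested that this assumption might be unnecessary. Our first theorem confirms this, and shows that the measure need not be rotation invariant either.

\begin{thm}\label{thm:dual}
Let $\Sigma$ be a positive definite matrix, let $V:[0,\infty)\to\R$ be convex and strictly increasing, and let $d\mu=e^{-V(|\Sigma^{-1/2}x|)}dx$. Let $e$ be a unit eigenvector for the largest eigenvalue of $\Sigma$. Then for every $t\ge0$ and every measurable $K\subseteq\R^n$,
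\[ \mu(K)\,\mu(T_tK)\le\mu(H_t(e))^2. \]
Equality holds if and only if $K$ is a subset of full measure of $H_t(e')$, where $e'$ is a unit eigenvector for the largest eigenvalue of $\Sigma$.
\end{thm}

The choice $V(r)=r^2/2$ gives all non-degenerate centered Gaussian measures. In particular, \eqref{eq:ASW} holds for every measurable set. The case $t=0$, $\Sigma=Id$ is a consequence of the spherical Blaschke-Santal\'o inequality of Gao, Hug and Schneider \cite{GHS}; see also \cite{LMR}. For a general even log-concave measure it can happen that no hyperboloid $H_1(e)$ is a maximizer (Example \ref{ex:norm}).

We next turn to $t<0$, which amounts to classical polarity and the centered Gaussian measure $\gamma_{n,\sigma}$ of covariance $\sigma^2Id$. Among centrally symmetric sets, the unit ball $B_2^n$ maximizes $\gamma_{n,\sigma}(K)\gamma_{n,\sigma}(K^\circ)$ for every $\sigma$, see \cite{Cor,FM}. Cordero-Erausquin's conjecture that the same is true for every even log-concave measure was recently proved in \cite{Hyp}. Without symmetry the answer depends on $\sigma$. Artstein-Avidan, Fradelizi and Wyczesany \cite{AFW} proved that the ball is the unique maximizer if $\sigma^2\le 1/n$, and that it is not a maximizer if $\sigma^2>2/(n+1)$. They closed the gap for $n=2$ and left it open for $n\ge3$. Our second theorem gives the exact threshold in all dimensions.

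\begin{thm}\label{thm:ball}
The inequality
\[ \gamma_{n,\sigma}(K)\,\gamma_{n,\sigma}(K^\circ)\le\gamma_{n,\sigma}(B_2^n)^2 \]
holds for all measurable $K\subseteq\R^n$ if and only if $\sigma^2\le\frac2{n+1}$. In this range, equality holds if and only if $K$ is a subset of full measure of $B_2^n$.
\end{thm}

\begin{rem}
After rescaling, the two theorems identify the maximizers of $\gamma_n(K)\gamma_n(T_tK)$ as hyperboloids for $t>0$, circular cones for $t=0$, and the ball $\sqrt{-t}\,B_2^n$ for $t\le-\frac{n+1}2$. For $-\frac{n+1}2<t<0$ we do not identify the maximizers. In that range we determine the maximal value up to a factor of order $n^2$ (Proposition \ref{prop:rest}).
\end{rem}

The proof of Theorem \ref{thm:dual} builds on Steiner symmetrization about a hyperplane which bisects the dual set. This method is due to Ball \cite{Ball} and Meyer and Pajor \cite{MP}. It was applied to $\gamma_{n,\sigma}$ and classical polarity in \cite{AFW}, and that argument adapts directly to $T$ when $\Sigma=Id$. For general $\Sigma$ the bisecting hyperplane is not a hyperplane of symmetry of the measure, and the new point is to let the covariance change at each step. The proof of Theorem \ref{thm:ball} starts from the reduction to bodies of revolution and the Euler-Lagrange equation of \cite{AFW}. What we add is a differential inequality for the angle between the position and the normal, together with an explicit family of barriers for it.

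\medskip
\textbf{Organization of the paper.} In Section \ref{sec:dual} we prove Theorem \ref{thm:dual}. In Section \ref{sec:max} we derive the differential inequality satisfied by maximizers for classical polarity, and in Section \ref{sec:barrier} we use it to prove Theorem \ref{thm:ball}. Section \ref{sec:add} describes what happens outside the assumptions of the two theorems.

\section{Dual polarity}\label{sec:dual}

It is convenient to move the anisotropy from the measure to the cost. In this section $d\nu=e^{-V(|x|)}dx$, which is a finite, rotation invariant, log-concave measure. For $d\in(0,\infty)^n$ we write $\ip xy_d=\sum d_ix_iy_i$, and $R_i$ denotes the reflection in $e_i^\perp$.

\begin{definition}
Fix $t\in\R$. Two closed convex sets $A,B\subseteq\R^n$ with non-empty interiors form a {\bf $d$-pair} if $\ip xy_d\ge t$ for all $x\in A$ and $y\in B$.
\end{definition}

We use two known integral inequalities, in which $f,g,h$ are non-negative and integrable. The first is the Pr\'ekopa-Leindler inequality: if $0<\alpha<1$ and $h(\alpha x+(1-\alpha)y)\ge f(x)^\alpha g(y)^{1-\alpha}$ for all $x,y\in\R^m$, then $\int h\ge(\int f)^\alpha(\int g)^{1-\alpha}$. By a theorem of Dubuc \cite{Dub}, if the two sides are equal and positive then $f$ is almost everywhere a positive multiple of a translate of $g$. The second is a special case of a lemma of Ball \cite{Ball} (see also \cite[Section 3.3]{AFW}).

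\begin{lem}[Ball]\label{lem:Ball}
Let $f,g,h$ be defined on $(0,\infty)$, with $\int f=\int g$. If
\[ h\Big(\frac{2rs}{r+s}\Big)\ge f(r)^{\frac s{r+s}}g(s)^{\frac r{r+s}}\qquad\text{for all } r,s>0, \]
then $\int h\ge\int f$.
\end{lem}

\subsection{A symmetrization which changes the cost}
For a closed convex set $A$ with non-empty interior, the Steiner symmetral $S_iA$ is the closure of the convex set
\[ \big\{x+\tfrac{a-a'}2e_i:\ x\in e_i^\perp,\ x+ae_i\in A,\ x+a'e_i\in A\big\}. \]

\begin{lem}\label{lem:Steiner}
We have $\nu(S_iA)\ge\nu(A)$, with equality only if $S_iA=A$.
\end{lem}

\begin{proof}
On each line $x+\R e_i$, $x\in e_i^\perp$, the density of $\nu$ is a strictly decreasing function of the distance from $x$. Centering an interval of positive length (an unbounded one becomes the whole line) therefore strictly increases its measure, unless the interval was already symmetric. This gives the inequality. In case of equality, the closed convex sets $A$ and $R_iA$ agree up to a null set, and so they coincide.
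\end{proof}

The next proposition is the main step. It holds for every $t\in\R$.

\begin{prop}\label{prop:step}
Let $(A,B)$ be a $d$-pair, let $i<n$, and assume $d_i\le d_n$. There exist an orthogonal map $U$ and a vector $d'$, with
\[ Ue_j=e_j\ \text{ and }\ d_j'=d_j\quad(j\ne i,n),\qquad d_i',d_n'\in[d_i,d_n], \]
such that the sets
\[ A'=S_i(UA),\qquad B'=\{y:\ \ip xy_{d'}\ge t\ \ \forall x\in A'\} \]
form a $d'$-pair with $\nu(A')\ge\nu(A)$ and $\nu(B')\ge\nu(B)$. Moreover, if $d_i'=d_i$ then $d'=d$ and $U$ commutes with $\Delta=\diag(d)$.
\end{prop}

\begin{proof}
Let $E={\rm span}(e_i,e_n)$. By the intermediate value theorem there is a unit vector $v\in E$ such that $v^\perp$ splits $B$ into two parts of equal $\nu$-measure. Complete it to an orthonormal basis $(v,u)$ of $E$. Let $u'=\Delta u/|\Delta u|$, and complete it to an orthonormal basis $(v',u')$ of $E$ with $\ip{v'}{v}_d\ge0$. Then $\ip{v'}{u}_d=0$. Set
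\[ d_i'=\ip{v'}{v}_d,\qquad d_n'=\ip{u'}{u}_d=|\Delta u|,\qquad \kappa=\ip{u'}{v}_d. \]
Clearly $d_n'\in[d_i,d_n]$. Taking determinants gives $d_i'd_n'=d_id_n$, so that $d_i'\in[d_i,d_n]$ as well. Let $U$ and $\tilde U$ be the orthogonal maps which fix $E^\perp$ pointwise and send $(v',u')$ and $(v,u)$, respectively, to $(e_i,e_n)$.

If $d_i'=d_i$ then $|\Delta u|=d_n'=d_n$. In this case either $\Delta$ is scalar on $E$, or $u'=\pm e_n$ and $v'=\pm e_i$. Either way $U$ commutes with $\Delta$, which proves the last assertion.

In the new bases, the assumption on $(A,B)$ reads
\begin{equation}\label{eq:triangular}
\ip xy_{d'}+\kappa\,x_ny_i\ge t\qquad\text{for all }x\in UA,\ y\in\tilde UB.
\end{equation}
We claim that symmetrization removes the mixed term. Take $y,\tilde y\in\tilde UB$ with $y_i=r>0$ and $\tilde y_i=-s<0$, and let
\[ \alpha=\frac s{r+s},\qquad \bar y=\alpha y+(1-\alpha)R_i\tilde y,\qquad\text{so that}\quad \alpha r=(1-\alpha)s=\frac{\bar y_i}2=\frac{rs}{r+s}. \]
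Suppose $x\in e_i^\perp$ and $x+ae_i,\,x+a'e_i\in UA$. Apply \eqref{eq:triangular} to $(x+ae_i,y)$ and to $(x+a'e_i,\tilde y)$, and add the results with weights $\alpha$ and $1-\alpha$. The terms containing $\kappa$ cancel, and we get
\[ \big\langle x+\tfrac{a-a'}2e_i,\ \bar y\big\rangle_{d'}\ge t. \]
Thus $\bar y\in B'$.

For $r>0$ let $f(r)$, $g(r)$ and $h(r)$ be the integrals of $e^{-V(|y|)}$ over the sections $\tilde UB\cap\{y_i=r\}$, $\tilde UB\cap\{y_i=-r\}$ and $B'\cap\{y_i=r\}$. The density is log-concave and $R_i$-invariant, so the inclusion just proved and the Pr\'ekopa-Leindler inequality in $e_i^\perp$ give $h(\frac{2rs}{r+s})\ge f(r)^\alpha g(s)^{1-\alpha}$. By the choice of $v$ we have $\int f=\int g=\nu(B)/2$. Since $B'$ is $R_i$-invariant, Lemma \ref{lem:Ball} yields $\nu(B')=2\int h\ge\nu(B)$. In particular $B'$ has non-empty interior. Finally, $\nu(A')\ge\nu(UA)=\nu(A)$ by Lemma \ref{lem:Steiner}.
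\end{proof}

\subsection{The inequality and its equality cases}
From here to the end of the section $t\ge0$, and
\[ H^d=\Big\{x:\ x_n\ge0,\ \ d_nx_n^2\ge t+\sum_{i<n}d_ix_i^2\Big\}=\diag(d)^{-1/2}H_t(e_n). \]
Pairs with many symmetries are treated by the logarithmic change of variables familiar from the unconditional Blaschke-Santal\'o inequality, see \cite{Ball,FM}.

\begin{lem}\label{lem:uncond}
Let $(A,B)$ be a $d$-pair, with both sets invariant under $R_1,\dots,R_{n-1}$. Then $\nu(A)\nu(B)\le\nu(H^d)^2$, with equality only if $A=\pm H^d$.
\end{lem}

\begin{proof}
By the symmetries, all $x\in A$ and $y\in B$ satisfy
\begin{equation}\label{eq:abs}
d_nx_ny_n\ge t+\sum_{i<n}d_i|x_iy_i|\ge0.
\end{equation}
Both sets have interior points, so after possibly passing to $(-A,-B)$ they both lie in $\{x_n\ge0\}$. For $s\in\R^n$ write $e^s=(e^{s_1},\dots,e^{s_n})$, and let $\tilde A=\{s:e^s\in A\}$. Then
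\[ \nu(A)=2^{n-1}\int_{\tilde A}e^{-\Phi},\qquad \Phi(s)=V(|e^s|)-\sum_is_i, \]
and similarly for $B$ and $H^d$. The function $\Phi$ is strictly convex, because $V$ is convex and strictly increasing, and for $s\ne s'$
\[ |e^{(s+s')/2}|<\tfrac12|e^s+e^{s'}|\le\tfrac12\big(|e^s|+|e^{s'}|\big). \]
By \eqref{eq:abs} we have $\frac12(\tilde A+\tilde B)\subseteq\tilde H^d$, and the Pr\'ekopa-Leindler inequality gives the bound.

If equality holds, there are $c>0$ and $b\in\R^n$ with $1_{\tilde A}(s)e^{-\Phi(s)}=c\,1_{\tilde B}(s+b)e^{-\Phi(s+b)}$ almost everywhere. Then $\Phi(s+b)-\Phi(s)$ is constant on the interior of $\tilde A$, and strict convexity forces $b=0$. Hence $A=B$. Taking $x=y$ in \eqref{eq:abs} shows that $A\subseteq H^d$. These closed convex sets have the same measure, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Choose coordinates in which $\Sigma=\diag(d)$, $d_1\le\dots\le d_n$, and $e=e_n$. We may assume $\mu(K)\mu(T_tK)>0$. Then
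\[ A=\Sigma^{-1/2}\,\overline{\conv}\,K,\qquad B=\Sigma^{-1/2}\,T_tK \]
form a $d$-pair. The map $\Sigma^{-1/2}$ takes $\mu$ to a multiple of $\nu$, so it suffices to show that $\nu(A)\nu(B)\le\nu(H^d)^2$.

Apply Proposition \ref{prop:step} successively with $i=n-1,n-2,\dots,1$. This is allowed: after the step with index $i$, the last coefficient is at least $d_i\ge d_{i-1}$, and the coefficient $d_{i-1}$ has not yet been changed. Each step keeps the reflection symmetries gained earlier. We end with a $d^*$-pair $(A^*,B^*)$, invariant under $R_1,\dots,R_{n-1}$, where
\begin{equation}\label{eq:order}
d_i^*\ge d_i\quad(i<n),\qquad d_n^*\le d_n.
\end{equation}
In particular $H^{d^*}\subseteq H^d$, and Lemma \ref{lem:uncond} gives
\begin{equation}\label{eq:chain}
\nu(A)\nu(B)\le\nu(A^*)\nu(B^*)\le\nu(H^{d^*})^2\le\nu(H^d)^2.
\end{equation}

Suppose that equality holds in the theorem. Then $K$ has full measure in $\overline{\conv}\,K$, and there is equality throughout \eqref{eq:chain}. So $H^{d^*}=H^d$. Comparing recession cones we get $d_i^*/d_n^*=d_i/d_n$ for all $i$, which together with \eqref{eq:order} means that $d^*=d$. The $i$-th coefficient can change only in the step with index $i$. By the last assertion of Proposition \ref{prop:step}, no step changes $d$ and all the maps $U$ commute with $\Sigma$. By Lemma \ref{lem:Steiner}, $A'=UA$ in every step, and by Lemma \ref{lem:uncond}, $A^*=\pm H^d$. Therefore $A=OH^d$ for an orthogonal map $O$ commuting with $\Sigma$. This means that $\overline{\conv}\,K=H_t(Oe_n)$, as required.

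Conversely, if $K$ has full measure in $H_t(e')$ and is contained in it, then $T_tK\supseteq H_t(e')$. The product is then at least $\mu(H_t(e'))^2=\mu(H_t(e))^2$.
\end{proof}

\section{Maximizers for classical polarity}\label{sec:max}

From now on we write
\[ \gamma=\gamma_{n,\sigma},\qquad \lambda=\sigma^{-2},\qquad W(r)=r^ne^{-\lambda r^2/2}. \]
Passing from $K$ to $K^{\circ\circ}$ enlarges the set and keeps its polar. By a \emph{maximizer} we therefore mean a closed convex set $K$, containing the origin, for which $\gamma(K)\gamma(K^\circ)$ is maximal. The radial and support functions of $K$ are denoted by $\rho_K$ and $h_K$.

\subsection{Symmetry and the first variation}
The two lemmas of this subsection are due to Artstein-Avidan, Fradelizi and Wyczesany \cite[Sections 3 and 4]{AFW}. We include short proofs, along the same lines as theirs.

\begin{lem}\label{lem:revolution}
Maximizers exist. Every maximizer is bounded, has the origin in its interior, and is invariant under all orthogonal maps fixing some unit vector.
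\end{lem}

\begin{proof}
Closed convex sets containing the origin form a compact space in the local Hausdorff topology, and $\gamma$ is continuous on it. A maximizing sequence $(K_m,K_m^\circ)$ thus has a limit point $(K,L)$. Since $L\subseteq K^\circ$, the set $K$ is a maximizer.

Let $K$ be any maximizer, and suppose $0\in\partial K$. Replacing $K$ by $\overline{\conv}(K\cup\eps B_2^n)$ increases $\gamma(K)$ by at least $\frac12\gamma(\eps B_2^n)$, which is of order $\eps^n$. The polar becomes $K^\circ\cap\eps^{-1}B_2^n$, and loses measure $o(\eps^n)$. This contradicts maximality, so $0\in{\rm int}\,K$. The same applies to $K^\circ$, and so $K$ is bounded.

Now use the proof of Proposition \ref{prop:step} with $\nu=\gamma$, $t=-1$, $d=(1,\dots,1)$ and the pair $(K,-K^\circ)$. Here $v'=v$ and $d'=d$. It shows that if $v^\perp$ bisects the measure of $K^\circ$, then symmetrizing $K$ about $v^\perp$ decreases neither factor of the product. By maximality and Lemma \ref{lem:Steiner}, $K$ is symmetric about every such hyperplane. Each two-dimensional subspace contains such a vector $v$, so we can choose $n-1$ mutually orthogonal ones. Then $K^\circ$ is invariant under the reflection in the line $\ell$ orthogonal to all of them. Hence every hyperplane containing $\ell$ bisects $K^\circ$, and is a hyperplane of symmetry of $K$.
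\end{proof}

For almost every $\xi\in S^{n-1}$ the body $K$ has a unique outer unit normal at $\rho_K(\xi)\xi$, which we denote by $N(\xi)$.

\begin{lem}\label{lem:EL}
Let $K$ be a maximizer and $c=\gamma(K)/\gamma(K^\circ)$. For every $f\in C(S^{n-1})$,
\[ \int_{S^{n-1}}f(N(\xi))\,W(\rho_K(\xi))\,d\xi=c\int_{S^{n-1}}f(w)\,W(\rho_{K^\circ}(w))\,dw. \]
\end{lem}

\begin{proof}
Let $K_\eps=\{x:\ip xw\le h_K(w)e^{\eps f(w)}\ \forall w\in S^{n-1}\}$. Its polar contains the star body $L_\eps$ with radial function $\rho_{K^\circ}e^{-\eps f}$, so $\gamma(K_\eps)\gamma(L_\eps)$ is maximal at $\eps=0$. We have
\[ \frac1{\rho_{K_\eps}(\xi)}=\max_{w\in S^{n-1}}\frac{\ip\xi w}{h_K(w)}e^{-\eps f(w)}. \]
For $\eps=0$ and almost every $\xi$ the maximum is attained only at $N(\xi)$. For such $\xi$ the derivative of $\log\rho_{K_\eps}(\xi)$ at $\eps=0$ is $f(N(\xi))$, and all difference quotients are bounded by $\max|f|$. The lemma follows by differentiating $\gamma(K_\eps)\gamma(L_\eps)$ in polar coordinates.
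\end{proof}

\subsection{A differential inequality}
We shall describe a maximizer by half the angle between the position and the normal along a meridian.

\begin{definition}
A function $\eta\in C^1[0,\pi]\cap C^2(0,\pi)$ is {\bf admissible} if $\eta(0)=\eta(\pi)=0$, and $|\eta|<\pi/4$ and $|\eta'|<1$ on $[0,\pi]$. For such a function of the variable $\tau$ we set
\[ J[\eta]=\artanh\eta'+(n-2)\artanh(\tan\eta\,\cot\tau),\qquad Q[\eta]=n-\frac{n+1}2\cdot\frac{\sqrt{1-\eta'^2}}{\cos2\eta}. \]
\end{definition}

On $(0,\pi)$ we have $|\eta(\tau)|<\min(\tau,\pi-\tau)$, so $|\tan\eta\cot\tau|<1$ and $J[\eta]$ is well defined there.

\begin{prop}\label{prop:ode}
Assume $\lambda\ge\frac{n+1}2$ and let $K$ be a maximizer. There is an admissible function $\eta$ such that
\begin{equation}\label{eq:ode}
-\frac{J[\eta]'}{\tan2\eta}\le Q[\eta]\qquad\text{wherever }\eta\ne0,
\end{equation}
and such that $\eta\equiv0$ only if $K$ is a centered ball.
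\end{prop}

\begin{proof}
By Lemma \ref{lem:revolution}, the radial functions of $K$ and $K^\circ$ depend only on the angle with the axis. Denote them by $\rho(\theta)$ and $\rho_*(\phi)$, where $\theta,\phi\in[0,\pi]$. They are positive and Lipschitz. Let $\phi(\theta)$ be the angle of the normal to $K$ at a boundary point of angle $\theta$. This is defined outside a countable set. By convexity and symmetry, the normal lies in the same meridian half-plane as the point, and $\phi(\theta)$ is non-decreasing.

Lemma \ref{lem:EL} says that this monotone map pushes the measure $W(\rho)\sin^{n-2}\theta\,d\theta$ forward to $c\,W(\rho_*)\sin^{n-2}\phi\,d\phi$. Consequently
\begin{equation}\label{eq:transport}
\int_0^\theta W(\rho(s))\sin^{n-2}s\,ds=c\int_0^{\phi(\theta)}W(\rho_*(s))\sin^{n-2}s\,ds.
\end{equation}
So $\phi$ extends to an increasing homeomorphism of $[0,\pi]$, which is $C^1$ on $(0,\pi)$ and satisfies
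\begin{equation}\label{eq:jac}
\frac{d\phi}{d\theta}\Big(\frac{\sin\phi}{\sin\theta}\Big)^{n-2}=\frac{W(\rho(\theta))}{c\,W(\rho_*(\phi))}.
\end{equation}
Write the value of the right hand side at $\theta=0$ as $k^{n-1}$, with $k>0$. As $\theta\to0$, \eqref{eq:transport} gives $\phi/\theta\to k$, and then \eqref{eq:jac} gives $d\phi/d\theta\to k$. The same argument applies at $\pi$. Thus $\phi\in C^1[0,\pi]$, with a strictly positive derivative.

By the definition of polarity, $\rho(\theta)\rho_*(\phi)\cos(\phi-\theta)\le1$ for all $\theta$ and $\phi$, and
\begin{equation}\label{eq:contact}
\rho(\theta)\rho_*(\phi)\cos(\phi-\theta)=1\qquad\text{when }\phi=\phi(\theta).
\end{equation}
In particular $|\phi(\theta)-\theta|<\pi/2$. Differentiating in each variable separately at these maximum points, we find that almost everywhere along the graph of $\phi$
\begin{equation}\label{eq:rho}
(\log\rho)'(\theta)=-\tan(\phi-\theta),\qquad(\log\rho_*)'(\phi)=\tan(\phi-\theta).
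\end{equation}
The right hand sides are continuous, so $\rho$ and $\rho_*$ are $C^1$ and \eqref{eq:rho} holds everywhere. By \eqref{eq:jac}, $\phi\in C^2(0,\pi)$.

Parametrize the graph by $\tau=(\theta+\phi)/2$, and let $\eta=(\phi-\theta)/2$. Then $\theta=\tau-\eta$ and $\phi=\tau+\eta$, and by the above $\eta$ is an admissible function of $\tau$. If $\eta\equiv0$ then $\rho$ is constant by \eqref{eq:rho}. Since
\[ \frac{d\phi}{d\theta}=\frac{1+\eta'}{1-\eta'},\qquad\frac{\sin\phi}{\sin\theta}=\frac{1+\tan\eta\cot\tau}{1-\tan\eta\cot\tau}, \]
equation \eqref{eq:jac} becomes $2J[\eta]=\log W(\rho)-\log W(\rho_*)-\log c$. We differentiate in $\tau$, using \eqref{eq:rho} and $rW'(r)/W(r)=n-\lambda r^2$, and obtain
\[ -J[\eta]'=\tan2\eta\,\Big(n-\frac\lambda2\big(\rho^2(1-\eta')+\rho_*^2(1+\eta')\big)\Big). \]
By the arithmetic-geometric mean inequality and \eqref{eq:contact},
\[ \frac12\big(\rho^2(1-\eta')+\rho_*^2(1+\eta')\big)\ge\rho\rho_*\sqrt{1-\eta'^2}=\frac{\sqrt{1-\eta'^2}}{\cos2\eta}. \]
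As $\lambda\ge\frac{n+1}2$, this proves \eqref{eq:ode}.
\end{proof}

\section{The threshold for the ball}\label{sec:barrier}

Inequality \eqref{eq:ode} involves neither the constant $c$ nor the radial functions. We show that its only admissible solution is zero, by comparison with the functions
\[ \beta(\tau)=\arctan(\eps\sin\tau),\qquad\eps>0, \]
which satisfy the opposite strict inequality. Note that $\eps$ is not assumed to be small. The formulas for $J[\beta]$ and $Q[\beta]$ make sense on the relatively open set
\[ I_\eps=\{\tau\in[0,\pi]:\ \eps|\cos\tau|<1,\ \eps\sin\tau<1\}, \]
where at the endpoints we use $\tan\beta\cot\tau=\eps\cos\tau$.

\begin{lem}\label{lem:barrier}
On $I_\eps$ we have $-J[\beta]'=M\tan2\beta$, where $M$ is continuous and $M>Q[\beta]$.
\end{lem}

\begin{proof}
Put
\[ q=\eps\cos\tau,\qquad C=\cos^2\beta,\qquad D=\cos2\beta,\qquad S=\sqrt{1-C^2q^2}. \]
Then $\beta'=Cq$, so that
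\[ J[\beta]=\artanh(Cq)+(n-2)\artanh q,\qquad Q[\beta]=n-\frac{n+1}2\cdot\frac SD. \]
We have $q'=-\tan\beta$ and $C'=-2C^2q\tan\beta$, whence $(Cq)'=-C(1+2Cq^2)\tan\beta$. Since $\tan\beta=\frac D{2C}\tan2\beta$, the required identity holds with
\[ M=\frac D2\Big(\frac{1+2Cq^2}{S^2}+\frac{n-2}{C(1-q^2)}\Big). \]
As $0<C\le1$, we have $1+2Cq^2\ge3-2S^2$ and $0<C(1-q^2)\le S^2$. Therefore
\[ M\ge\frac D2\cdot\frac{n+1-2S^2}{S^2}=\frac{n+1}2\cdot\frac D{S^2}-D, \]
and
\[ M-Q[\beta]\ge\frac{n+1}2\Big(\frac D{S^2}+\frac SD\Big)-n-D\ge\frac{n+1}{\sqrt S}-n-D. \]
Both $S$ and $D$ lie in $(0,1]$. They are not both equal to $1$, since $S=1$ requires $\cos\tau=0$ and $D=1$ requires $\sin\tau=0$. Hence the last expression is positive.
\end{proof}

\begin{prop}\label{prop:rigid}
An admissible function which satisfies \eqref{eq:ode} vanishes identically.
\end{prop}

\begin{proof}
Assume $\eta\not\equiv0$. The hypotheses are preserved when $\eta$ is replaced by $-\eta$ or by $\eta(\pi-\cdot)$. The function $\tan\eta/\sin\tau$ extends continuously to $[0,\pi]$, with value $\eta'(0)$ at $0$. Using the two symmetries, we may assume that its maximum $\eps$ is positive and is attained at some $\tau_0\in[0,\pi/2]$.

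With this $\eps$ we have $\eta\le\beta$ on $[0,\pi]$, and the two functions have the same value and the same derivative at $\tau_0$. In particular $\tau_0\in I_\eps$, by the admissibility of $\eta$, and $Q[\eta](\tau_0)=Q[\beta](\tau_0)$.

Suppose first that $\tau_0>0$. Then $\eta(\tau_0)>0$ and $\eta''(\tau_0)\le\beta''(\tau_0)$. The derivative $J[\eta]'$ is the sum of $\eta''/(1-\eta'^2)$ and a function of $(\tau,\eta,\eta')$, so $J[\eta]'\le J[\beta]'$ at $\tau_0$. By Lemma \ref{lem:barrier}, at this point
\[ -\frac{J[\eta]'}{\tan2\eta}\ge M>Q[\beta]=Q[\eta], \]
which contradicts \eqref{eq:ode}.

Suppose now that $\tau_0=0$, so that $\eta'(0)=\beta'(0)=\eps\in(0,1)$. As $\tau\to0^+$, both $\tan2\eta/\tau$ and $\tan2\beta/\tau$ tend to $2\eps$, and in particular $\eta>0$ for small $\tau>0$. By \eqref{eq:ode} and Lemma \ref{lem:barrier},
\[ \liminf_{\tau\to0^+}\frac{J[\eta]'-J[\beta]'}\tau\ge2\eps\big(M(0)-Q[\beta](0)\big)>0. \]
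Moreover, $J[\eta]$ and $J[\beta]$ have the same limit $(n-1)\artanh\eps$ at $0$. Hence $J[\eta]>J[\beta]$ on some interval $(0,\delta)$ with $\delta<\pi/2$. On this interval $\tan\eta\cot\tau\le\tan\beta\cot\tau$, so we must have $\eta'>\beta'$ there. Since $\eta(0)=\beta(0)$, this contradicts $\eta\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Let $\lambda\ge\frac{n+1}2$. A maximizer exists by Lemma \ref{lem:revolution}, and by Propositions \ref{prop:ode} and \ref{prop:rigid} every maximizer is a centered ball $rB_2^n$. Lemma \ref{lem:EL} with $f=1$ shows that the function
\[ r\mapsto\frac{\gamma(rB_2^n)}{W(r)}={\rm const}\cdot\int_0^1s^{n-1}e^{\lambda r^2(1-s^2)/2}ds \]
takes the same value at $r$ and at $1/r$. It is strictly increasing, so $r=1$. This proves the inequality. A measurable set $K$ gives equality exactly when $K^{\circ\circ}=B_2^n$ and $\gamma(K)=\gamma(B_2^n)$, which is the stated condition.

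The failure of the inequality for $\lambda<\frac{n+1}2$ was shown in \cite{AFW}, and can be seen by translating the ball. For $K=B_2^n+\eps e_n$,
\[ \log\rho_K(\xi)=\eps\xi_n-\tfrac12\eps^2+O(\eps^3),\qquad\log\rho_{K^\circ}(\xi)=-\eps\xi_n+\tfrac12\eps^2\xi_n^2+O(\eps^3). \]
Let $F(s)=\gamma(e^sB_2^n)$, so that $F''(0)=(n-\lambda)F'(0)$ and $\gamma(K)$ is the average of $F(\log\rho_K)$ over the sphere. The averages of $\xi_n$ and $\xi_n^2$ are $0$ and $1/n$, and we get
\[ \gamma(K)\gamma(K^\circ)=F(0)^2+\frac{n+1-2\lambda}{2n}F(0)F'(0)\,\eps^2+O(\eps^3). \]
For $\lambda<\frac{n+1}2$ and small $\eps\neq0$, this is larger than $\gamma(B_2^n)^2$.
\end{proof}

\section{Some complementary facts}\label{sec:add}

\subsection{Other log-concave measures}
In view of \cite{Hyp}, one might hope that for every even log-concave measure some hyperboloid maximizes $\mu(K)\mu(TK)$. This already fails in the plane.

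\begin{exm}[Norms without an axis]\label{ex:norm}
Let $\|\cdot\|$ be a norm on $\R^2$ whose unit ball has no axis of symmetry, for instance a parallelogram which is neither a rectangle nor a rhombus. Let $d\mu=e^{-\|x\|}dx$. We claim that no set $H_1(e)$ is a maximizer.

In polar coordinates $(r,\theta)$, with $\theta$ measured from $e$, the set $H_1(e)$ is given by $|\theta|<\pi/4$ and $\log r\ge u(\theta)=-\frac12\log\cos2\theta$. The identity $\cos2\theta\cos2\phi=\cos^2(\theta-\phi)-\sin^2(\theta+\phi)$ implies
\[ u(\theta)+u(\phi)+\log\cos(\theta-\phi)\ge\tfrac12\sin^2(\theta+\phi). \]
Let $f$ be odd, smooth and compactly supported in $(-\pi/4,\pi/4)$. Then $|f(\theta)+f(\phi)|\le L|\sin(\theta+\phi)|$ for some $L$. It follows that for every real $\eps$ the set
\[ K_\eps=\{|\theta|<\pi/4,\ \log r\ge u(\theta)+\eps f(\theta)+L^2\eps^2\} \]
satisfies $K_\eps\subseteq TK_\eps$. If $H_1(e)$ were a maximizer, $\mu(K_\eps)$ would be maximal at $\eps=0$. Differentiating, we would get
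\[ \int f(\theta)\,e^{2u(\theta)}e^{-\|x(\theta)\|}\,d\theta=0, \]
where $x(\theta)$ is the boundary point of $H_1(e)$ of angle $\theta$. As this holds for all such $f$, we would have $\|x(\theta)\|=\|x(-\theta)\|$. By homogeneity, the norm would be symmetric about $\R e$ on the double cone $|\tan\theta|\le1$.

It remains to choose the norm so that this happens for no $e$, and we now fix such a choice. Take $\|x\|=P(x)^{1/4}$, where in fixed polar coordinates $(r,\omega)$
\[ P=r^4\big(1+\delta\cos2\omega+\delta\sin4\omega\big) \]
and $\delta>0$ is small enough for the unit ball to be convex. Since $P$ is a polynomial, symmetry on a cone with interior implies symmetry everywhere. A reflection preserving $P$ preserves each of its Fourier components. But the only reflections preserving $\cos2\omega$ are $\omega\mapsto-\omega$ and $\omega\mapsto\pi-\omega$, and both reverse the sign of $\sin4\omega$. The claim is thus proved for this norm, and it is only for this norm that we assert it.
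\end{exm}

\subsection{Beyond the threshold}
When the ball is no longer optimal, the order of magnitude of the maximum can still be found. The upper bound below is Maurey's use of the Pr\'ekopa-Leindler inequality \cite{Mau}.

\begin{prop}\label{prop:rest}
There is an absolute constant $c_0>0$ such that for $\sigma^2\ge\frac2{n+1}$,
\[ \frac{c_0}{n^2}\,2^{-n}e^{1/\sigma^2}\le\max_K\,\gamma_{n,\sigma}(K)\gamma_{n,\sigma}(K^\circ)\le2^{-n}e^{1/\sigma^2}. \]
\end{prop}

\begin{proof}
If $x\in K$, $y\in K^\circ$ and $z=(x+y)/2$, then $4|z|^2\le|x|^2+|y|^2+2$. So $e^{-\lambda(|x|^2+|y|^2)/4}\le e^{\lambda/2}e^{-\lambda|z|^2}$, and the Pr\'ekopa-Leindler inequality gives the upper bound.

For the lower bound let $k=\frac{n+1}2\ge\lambda$ and $Z=\sqrt k\,B_2^{n-1}\times[\sqrt{k-\lambda},\infty)$. Any two points of $Z$ have inner product at least $-\lambda$. Thus $K=\sigma Z$ satisfies $-K\subseteq K^\circ$, and the maximum is at least $\gamma_n(Z)^2$. Stirling's formula and the standard Gaussian tail estimate give, with absolute constants $c_1,c_2>0$,
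\[ \gamma_{n-1}(\sqrt k\,B_2^{n-1})\ge\frac{e^{-k/2}(k/2)^{k-1}}{\Gamma(k)}\ge\frac{c_1}{\sqrt n}\,2^{-n/2}e^{k/2},\qquad\gamma_1\big([\sqrt{k-\lambda},\infty)\big)\ge\frac{c_2}{\sqrt n}\,e^{(\lambda-k)/2}. \]
Multiplying these and squaring completes the proof.
\end{proof}

All the closed convex maximizers found in this paper satisfy $K=T_tK$. We do not know whether this remains true for $\sigma^2>\frac2{n+1}$, that is, whether every maximizer satisfies $K=-K^\circ$, as it does in dimension one \cite{AFW}.

\end{document}
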